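\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\newtheorem{problem}{Problem}

\newcommand\F{\mathcal F}
\newcommand\B{\mathcal B}

\begin{document}

\title{Clique-free subhypergraphs with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In 1977, R\"odl proved that every graph of sufficiently large chromatic number has a triangle-free subgraph of large chromatic number. Mohar and Wu proved the same for the fractional chromatic number, and Steiner showed that in both cases the subgraph can be made locally bipartite. We determine for which $r$ these theorems extend to $r$-uniform hypergraphs, with $r+1$ pairwise adjacent vertices in the role of a triangle. For the chromatic number they fail for every $r\ge3$. For the fractional chromatic number they hold for $r=3$ and fail for every $r\ge4$.
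\end{abstract}

\section{Outline}

Graphs of large chromatic number need not have short cycles, as Erd\H{o}s \cite{Erd} showed in 1959. Erd\H{o}s and Hajnal asked whether such graphs can be found inside every graph of sufficiently large chromatic number. In 1977, R\"odl \cite{Rodl} showed that triangles can always be avoided.

\begin{thm}[R\"odl (1977)]
\label{thm:Rodl}
For every $k$, all graphs of sufficiently large chromatic number have a triangle-free subgraph of chromatic number at least $k$.
\end{thm}

Mohar and Wu \cite{MW} proved the analogue for the fractional chromatic number. In 2026, Steiner \cite{St} extended both results from triangles to all short odd cycles.

\begin{thm}[Steiner (2026)]
\label{thm:Steiner}
For all $k$ and $g$, all graphs of sufficiently large chromatic number have a subgraph of chromatic number at least $k$ with no odd cycle of length at most $g$. The same holds for the fractional chromatic number.
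\end{thm}

Even cycles behave differently. Kohlmeyer and Kruer answered the question of Erd\H{o}s and Hajnal in the negative by showing that $4$-cycles cannot be avoided, and their construction works for every bipartite graph in place of $C_4$; see Nguyen and Walczak \cite{NW}. For graphs, then, a fixed subgraph can be avoided precisely when it is not bipartite.

In this paper we ask what remains of Theorems \ref{thm:Rodl} and \ref{thm:Steiner} for $r$-uniform hypergraphs, or \emph{$r$-graphs}. All hypergraphs are finite. A set of vertices is \emph{independent} if it contains no edge. The chromatic number $\chi(H)$ is the least number of independent sets covering $V(H)$, and the fractional chromatic number $\chi_f(H)$ is the value of the linear relaxation of this covering problem. By duality, $\chi_f(H)\ge x$ if and only if the vertices can be given nonnegative weights of total $1$ so that every independent set has weight at most $1/x$.

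For $2\le j\le r$, let $\omega_j(H)$ be the largest size of a set of vertices in which every $j$ vertices lie in a common edge. Thus $\omega_2(H)$ is the largest number of pairwise adjacent vertices. If $H$ has an edge, then $\omega_2(H)\ge\dots\ge\omega_r(H)\ge r$. An $r$-graph is \emph{$r$-partite} if its vertices can be split into $r$ classes, each meeting every edge exactly once. It is \emph{$g$-locally $r$-partite} if all its subhypergraphs with at most $g$ edges are $r$-partite.

\begin{problem}
\label{prb:main}
Let $r\ge2$. Is it true, for all $k$ and $g$, that every $r$-graph of sufficiently large (fractional) chromatic number has a subhypergraph $F$ of (fractional) chromatic number at least $k$ such that
\begin{enumerate}
\item[\rm(a)] $\omega_2(F)\le r$?
\item[\rm(b)] $F$ is $g$-locally $r$-partite?
\end{enumerate}
\end{problem}

Condition (b) implies (a) once $g\ge\binom{r+1}2$. For $r=2$, part (a) is answered by the theorems of R\"odl and of Mohar and Wu, and part (b) by that of Steiner. We are not aware of any earlier treatment of the problem for $r\ge3$, and we settle it for all $r$.

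For the chromatic number, the answer is already negative when $r=3$. The \emph{generalized triangle} is the $3$-graph on five vertices with edges $abc$, $abd$ and $cde$. Its vertices $a,b,c,d$ are pairwise adjacent.

\begin{thm}
\label{thm:three}
For every positive integer $k$, there is a $3$-graph $H$ with $\chi(H)>k$ in which every subhypergraph without a generalized triangle is $4$-colorable. In particular, every $F\subseteq H$ with $\omega_2(F)\le3$ is $4$-colorable.
\end{thm}

For $r\ge4$, cliques of any size can be forced, and the fractional version fails as well.

\begin{thm}
\label{thm:four}
Let $r\ge4$, $t>r$ and $k\ge1$ be integers.
\begin{enumerate}
\item[\rm(i)] There is an $r$-graph $H$ with $\chi(H)>k$ in which every subhypergraph $F$ with $\omega_{r-2}(F)<t$ is $2$-colorable.
\item[\rm(ii)] There is an $r$-graph $H$ with $\chi_f(H)\ge k$ in which every subhypergraph $F$ with $\omega_{r-2}(F)<t$ is $3$-colorable.
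\end{enumerate}
\end{thm}

This leaves the fractional version for $r=3$, where the answer is positive. The same argument shows that $r-2$ cannot be raised to $r-1$ in Theorem \ref{thm:four}(ii).

\begin{thm}
\label{thm:frac}
For every real $x\ge1$ and every integer $g\ge3$, there is a number $K(x,g)$ with the following property. If $r\ge3$ and $H$ is an $r$-graph with $\chi_f(H)\ge K(x,g)$, then $H$ has a subhypergraph $F$ with $\chi_f(F)\ge x$ and $\omega_{r-1}(F)\le r$. If $r=3$, then $F$ can also be taken to be $g$-locally $3$-partite.
\end{thm}

Together with Theorem \ref{thm:Steiner}, these results give the full answer.

\begin{cor}
For the chromatic number, each part of Problem \ref{prb:main} has a positive answer if and only if $r=2$. For the fractional chromatic number, each part has a positive answer if and only if $r\le3$.
\end{cor}

One could instead regard the complete $r$-graph on $r+1$ vertices as the analogue of a triangle. Excluding it is a much weaker demand, and in Section \ref{sect:complete} we show that it can always be met.

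\subsection*{Related problems}

Following Steiner (see \cite{NW}), call an $r$-graph $G$ \emph{$\chi$-avoidable} if, for every $k$, all $r$-graphs of sufficiently large chromatic number have a $G$-free subhypergraph of chromatic number at least $k$. The generalized triangle is not $3$-partite, and by Theorem \ref{thm:three} it is not $\chi$-avoidable. So the characterization for graphs does not carry over. By Theorem \ref{thm:frac}, the same hypergraph can be avoided when $\chi$ is replaced by $\chi_f$.

\begin{problem}
Which $3$-graphs are $\chi$-avoidable?
\end{problem}

Theorem \ref{thm:three} forces four pairwise adjacent vertices. We do not know whether arbitrarily many can be forced, as they can for $r\ge4$.

\begin{problem}
Is there a constant $t$ such that, for every $k$, all $3$-graphs of sufficiently large chromatic number have a subhypergraph $F$ with $\chi(F)\ge k$ and $\omega_2(F)\le t$?
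\end{problem}

Similar questions arise for digraphs. Charbit and Coulomb \cite{CC} proved that tournaments of large dichromatic number have subdigraphs of large dichromatic number without short directed cycles. Our constructions do not appear to apply to directed cycles.

\section{Proof of Theorem \ref{thm:three}}

Two distinct functions on the same finite set are \emph{$m$-opposite} if they agree in at most $m$ places. We need Lov\'asz's theorem on Kneser graphs in the following form; the passage to the cube is as in K\v{r}\'{\i}\v{z} \cite{Kriz}.

\begin{lem}
\label{lem:kneser}
Let $|X|>m\ge1$. Every coloring of $\{1,2\}^X$ with $m$ colors gives the same color to two $m$-opposite functions.
\end{lem}

\begin{proof}
Let $n=|X|$ and $s=\lceil (n-m)/2\rceil$, so that $s\ge1$ and $n-2s\in\{m-1,m\}$. Lov\'asz \cite{Lov} proved that a coloring of the $s$-subsets of $X$ with fewer than $n-2s+2$ colors gives the same color to two disjoint sets. Identify a set with the function that equals $1$ exactly on that set. The functions of two disjoint $s$-sets agree in $n-2s\le m$ places, and $m<n-2s+2$.
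\end{proof}

The hypergraph is built in layers. As in Zykov's construction \cite{Zyk}, each new vertex is attached to one object from every earlier layer; here the objects are pairs of vertices. As in the exponential graphs of El-Zahar and Sauer \cite{ES}, the vertices carry functions. The function of a vertex proposes a color for it for each subhypergraph of the earlier layers. We arrange that, in any subhypergraph without a generalized triangle, at most one of the pairs attached to a vertex can rule out the proposed color.

Fix $k$. Put $L_{k+1}=1$, and for $i=k,k-1,\dots,0$ put
$$
   m_i=k\,2^{iL_{i+1}} \qquad\hbox{and}\qquad L_i=L_{i+1}+m_i.
$$
For $0\le i\le k+1$ we define the following objects:
\begin{itemize}
\item a $3$-graph $H_i$ with vertex set $V_1\cup\dots\cup V_i$; we write $\Omega_i$ for the set of all subsets of $E(H_i)$;
\item a family $\Lambda_i$, each member of which consists of $i$ pairs, one from each of $V_1,\dots,V_i$;
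\item for every $F\in\Omega_i$, a map $c_F:V(H_i)\to\{0,1,2,3\}$.
\end{itemize}
For $F\in\Omega_i$ and a vertex $v\in V_h$, let $F(v)$ be the set of pairs $p\subseteq V_1\cup\dots\cup V_{h-1}$ with $p\cup\{v\}\in F$. A pair $\{u,v\}$ contained in one layer is \emph{$F$-active} if
$$
   c_F(u)=c_F(v)\ne0 \qquad\hbox{and}\qquad F(u)\cap F(v)=\emptyset .
$$

Let $H_0$ have no vertices, and let $\Lambda_0=\{\emptyset\}$. Suppose that stage $i\le k$ has been defined. Let $X_i$ consist of $\Omega_i$ and $m_i+1$ further elements, and put
$$
   V_{i+1}=\{(\lambda,f)\mid \lambda\in\Lambda_i,\ f\in\{1,2\}^{X_i}\}.
$$
To obtain $H_{i+1}$, add these vertices to $H_i$, and for each $v=(\lambda,f)$ add the edges $p\cup\{v\}$ with $p\in\lambda$.

Let $F\in\Omega_{i+1}$ and $F'=F\cap E(H_i)$. On $V(H_i)$ we let $c_F=c_{F'}$. Hence a pair in an old layer is $F$-active if and only if it is $F'$-active. For a new vertex $v=(\lambda,f)$ we have $F(v)\subseteq\lambda$, and we put
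$$
   c_F(v)=
   \begin{cases}
     0 & \hbox{if $F(v)=\emptyset$,}\\
     3 & \hbox{if $F(v)$ contains an $F'$-active pair,}\\
     f(F') & \hbox{otherwise.}
   \end{cases}
$$

Finally, the members of $\Lambda_{i+1}$ are obtained by adding a pair $\{(\lambda,f),(\lambda,f')\}$ to a set $\mu\in\Lambda_i$. We do this for all $\lambda,\mu\in\Lambda_i$ and all distinct $f,f'\in\{1,2\}^{X_i}$ such that
\begin{equation}
\label{eq:rule}
   \hbox{for every $G\in\Omega_i$ with $f(G)=f'(G)$, no pair of $\mu$ is $G$-active.}
\end{equation}
The sets $\lambda$ and $\mu$ need not be equal. This completes the construction, and we take $H=H_{k+1}$.

\begin{clm}
\label{clm:one}
For every $F\in\Omega_i$, each member of $\Lambda_i$ contains at most one $F$-active pair, and such a pair has color $1$ or $2$ under $c_F$.
\end{clm}

\begin{proof}
There is nothing to prove for $i=0$. Suppose that the claim holds for $i$. Let $F\in\Omega_{i+1}$ and $F'=F\cap E(H_i)$. Consider a member of $\Lambda_{i+1}$, obtained from $\mu$ by adding the pair formed by $v=(\lambda,f)$ and $v'=(\lambda,f')$. If this pair is not $F$-active, we are done by induction.

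Suppose that it is $F$-active. If its color were $3$, then both $F(v)$ and $F(v')$ would contain an $F'$-active pair of $\lambda$. There is at most one such pair, so $F(v)$ and $F(v')$ would intersect, which is impossible. Therefore the color is $1$ or $2$, and $f(F')=f'(F')$. By (\ref{eq:rule}), no pair of $\mu$ is $F'$-active.
\end{proof}

\begin{clm}
\label{clm:proper}
If $F\subseteq E(H)$ contains no generalized triangle, then no edge of $F$ is monochromatic under $c_F$.
\end{clm}

\begin{proof}
Suppose that $\{u,u',v\}\in F$ is monochromatic, where $v=(\lambda,f)$ and $\{u,u'\}\in\lambda$. Since $F(v)\ne\emptyset$, its color is not $0$. A pair $p\in F(u)\cap F(u')$ would give a generalized triangle with edges $p\cup\{u\}$, $p\cup\{u'\}$ and $\{u,u',v\}$. Thus $\{u,u'\}$ is $F$-active. It follows that $c_F(v)=3$, whereas $c_F(u)\in\{1,2\}$ by Claim \ref{clm:one}.
\end{proof}

It remains to show that $\chi(H)>k$. Suppose that $\gamma$ is a proper $k$-coloring of $H$. A set of pairs \emph{displays} a set $A$ of colors if, for each $a\in A$, one of the pairs has both vertices colored $a$ by $\gamma$.

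\begin{clm}
\label{clm:rich}
For each $0\le i\le k+1$, there is a set $A_i$ of $i$ colors with the following property. For every $\F\subseteq\Omega_i$ with $|\F|\le L_i$, some member of $\Lambda_i$ displays $A_i$ and has no $F$-active pair for any $F\in\F$.
\end{clm}

\begin{proof}
We take $A_0=\emptyset$. Suppose that $A_i$ has been found, where $i\le k$. Taking $\F=\emptyset$, we obtain a set $\lambda\in\Lambda_i$ that displays $A_i$. Let $\Gamma$ be the graph on the vertices $(\lambda,f)$, $f\in\{1,2\}^{X_i}$, in which two vertices are adjacent if their functions are $m_i$-opposite. By Lemma \ref{lem:kneser}, $\chi(\Gamma)>m_i=k\,2^{iL_{i+1}}$. Hence there is a color $a$ such that the vertices of $\Gamma$ colored $a$ by $\gamma$ induce a subgraph $\Gamma_a$ with
$$
   \chi(\Gamma_a)>2^{iL_{i+1}}.
$$
Each vertex of $\Gamma$ forms an edge of $H$ with each pair of $\lambda$, and $\gamma$ is proper. Therefore $a\notin A_i$. We put $A_{i+1}=A_i\cup\{a\}$.

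Let $\F\subseteq\Omega_{i+1}$ have at most $L_{i+1}$ members. As $|\lambda|=i$, the map $v\mapsto(F(v))_{F\in\F}$ takes at most $2^{iL_{i+1}}$ values on $\Gamma_a$. So $\Gamma_a$ has adjacent vertices $v=(\lambda,f)$ and $v'=(\lambda,f')$ with $F(v)=F(v')$ for every $F\in\F$. The pair $\{v,v'\}$ is not $F$-active for any $F\in\F$: either $F(v)$ is empty and $c_F(v)=0$, or $F(v)$ and $F(v')$ intersect.

Now let
$$
   \F'=\{F\cap E(H_i)\mid F\in\F\}\ \cup\ \{G\in\Omega_i\mid f(G)=f'(G)\}.
$$
Then $|\F'|\le L_{i+1}+m_i=L_i$. By induction, some $\mu\in\Lambda_i$ displays $A_i$ and has no $G$-active pair for any $G\in\F'$. In particular (\ref{eq:rule}) holds, so adding $\{v,v'\}$ to $\mu$ gives a member of $\Lambda_{i+1}$. This member displays $A_{i+1}$ and has no $F$-active pair for any $F\in\F$.
\end{proof}

The set $A_{k+1}$ consists of $k+1$ of the $k$ colors, a contradiction. Thus $\chi(H)>k$, and Claim \ref{clm:proper} completes the proof of Theorem \ref{thm:three}.

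\section{Proof of Theorem \ref{thm:four}}

For part (ii) we need a density version of Lemma \ref{lem:kneser}, which is available over an alphabet of size three. The exact extremal result is due to Ahlswede and Khachatrian \cite{AK}; see also Frankl and Tokushige \cite{FT}. The simple bound below is enough for us. Its proof is a variant of the Fourier argument of Friedgut \cite{Fr}.

\begin{lem}
\label{lem:agree}
Let $|X|>m\ge1$. If $A\subseteq\{1,2,3\}^X$ contains no two $m$-opposite functions, then $|A|\le2^{-m-1}\,3^{|X|}$.
\end{lem}

\begin{proof}
Identify $\{1,2,3\}^X$ with $\mathbb Z_3^X$. Let $h$ be the indicator function of $A$, and let $\rho$ be its mean. Write $|\xi|$ for the number of nonzero coordinates of $\xi\in\mathbb Z_3^X$, and $a(f,f')$ for the number of places where $f$ and $f'$ agree. Expanding the Fourier coefficients of $h$ gives
$$
   P(z):=\sum_{\xi}|\widehat h(\xi)|^2z^{|\xi|}
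   =9^{-|X|}\sum_{f,f'\in A}(1+2z)^{a(f,f')}(1-z)^{|X|-a(f,f')}.
$$
The first expression shows that $P(0)=\rho^2$ and, by Parseval's identity, that $|P(z)|\le\rho$ for $|z|=1$. In the second, $a(f,f')\ge m+1$ in every term, including those with $f=f'$. Hence
$$
   Q(z)=P(z)\Bigl(\frac{2+z}{1+2z}\Bigr)^{m+1}
$$
is a polynomial. On the unit circle we have $|2+z|=|1+2z|$. The maximum principle now gives $2^{m+1}\rho^2=Q(0)\le\rho$.
\end{proof}

Both parts of the theorem come from one construction. Let $q=2$ for part (i) and $q=3$ for part (ii). By Ramsey's theorem, there is an $R$ such that every $k$-coloring of the $(r-2)$-subsets of an $R$-set is constant on the $(r-2)$-subsets of some $t$-set. Put $n=2^k$ and $M=2^kR$.

We define disjoint layers $V_1,\dots,V_n$ in turn. Let $\Omega_i$ be the set of those families of $(r-2)$-subsets of $V_1\cup\dots\cup V_{i-1}$ that do not contain all $(r-2)$-subsets of any $t$-set. Let $X_i$ consist of $\Omega_i$ and $k+1$ further elements. The layer $V_i$ is the disjoint union of $M$ copies of $\{1,\dots,q\}^{X_i}$, which we call \emph{cubes}. Thus every $v\in V_i$ has a value $v(\B)$ at each $\B\in\Omega_i$.

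The edges of $H$ are the sets $B\cup\{u,v\}$, where $B$ is an $(r-2)$-subset of a layer $V_h$, the vertices $u$ and $v$ are distinct members of a layer $V_i$ with $i>h$, and
\begin{equation}
\label{eq:edge}
   u(\B)\ne v(\B)\quad\hbox{for every $\B\in\Omega_i$ with $B\in\B$.}
\end{equation}
We call $B$ the \emph{base} of the edge.

\begin{clm}
\label{clm:q}
Every subhypergraph $F$ of $H$ with $\omega_{r-2}(F)<t$ is $q$-colorable.
\end{clm}

\begin{proof}
Let $\B_i$ be the family of those bases of edges of $F$ that lie in $V_1\cup\dots\cup V_{i-1}$. The assumption on $F$ implies that $\B_i\in\Omega_i$. Give each $v\in V_i$ the color $v(\B_i)$. By (\ref{eq:edge}), in every edge of $F$ the two vertices outside the base receive different colors.
\end{proof}

A set of vertices $I$ is \emph{large in $V_i$} if $|I\cap V_i|\ge R$ and $I$ contains two $k$-opposite members of one cube of $V_i$.

\begin{clm}
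\label{clm:large}
An independent set of $H$ is large in at most one layer.
\end{clm}

\begin{proof}
Suppose that an independent set $I$ is large in $V_h$ and in $V_i$, where $h<i$. Choose $k$-opposite vertices $u,v\in I\cap V_i$. For each $(r-2)$-subset $B$ of $I\cap V_h$, condition (\ref{eq:edge}) fails. So $B$ belongs to one of the at most $k$ families $\B\in\Omega_i$ with $u(\B)=v(\B)$. By the choice of $R$, one of these families contains all $(r-2)$-subsets of a $t$-set. This contradicts the definition of $\Omega_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
By Claim \ref{clm:q}, only the lower bounds remain.

(i) Let $q=2$, and color $V(H)$ with $k$ colors. By Lemma \ref{lem:kneser}, each cube has two $k$-opposite members of the same color. In each layer, one color arises in this way from at least $M/k\ge R$ cubes, so its class is large in that layer. Since $n>k$, some color class is large in two layers. By Claim \ref{clm:large}, the coloring is not proper.

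(ii) Let $q=3$, and give each vertex of $V_i$ the weight $1/(n|V_i|)$. Let $I$ be independent. If $|I\cap V_i|\ge2^{-k}|V_i|$, then $|I\cap V_i|\ge 2^{-k}M=R$, and $I$ has density at least $2^{-k}$ in some cube of $V_i$. By Lemma \ref{lem:agree}, $I$ is then large in $V_i$. By Claim \ref{clm:large}, this happens for at most one $i$. The weight of $I$ is therefore at most $1/n+2^{-k}=2^{1-k}$, and $\chi_f(H)\ge2^{k-1}\ge k$.
\end{proof}

\section{Proof of Theorem \ref{thm:frac}}

We use two known facts. A \emph{cycle of length $\ell\ge2$} in a hypergraph consists of distinct vertices $z_1,\dots,z_\ell$ and distinct edges $e_1,\dots,e_\ell$ such that $z_i,z_{i+1}\in e_i$, with indices taken modulo $\ell$.

\begin{thm}[Erd\H{o}s and Hajnal \cite{EH}]
\label{thm:EH}
For every integer $g$ and every $\eta>0$, there is a $3$-graph $T$ with no cycle of length at most $g$ in which every independent set has at most $\eta|V(T)|$ vertices.
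\end{thm}

The second fact is a form of the sparse set lemma of Mohar and Wu \cite{MW16,MW}. As in their work, it lets us control arbitrary weights by a union bound over initial segments.

\begin{lem}
\label{lem:sparse}
Let $w(v_1)\ge\dots\ge w(v_n)\ge0$ have sum $1$. If $|S\cap\{v_1,\dots,v_m\}|\le\delta m$ for every $m$, then $w(S)\le\delta$.
\end{lem}

\begin{proof}
Put $d_m=w(v_m)-w(v_{m+1})\ge0$, where $w(v_{n+1})=0$. Then
$w(S)=\sum_m d_m|S\cap\{v_1,\dots,v_m\}|\le\delta\sum_m md_m=\delta$.
\end{proof}

Put $\delta=1/(3x)$ and $\eta=12^{-1/\delta}$. Let $T$ be given by Theorem \ref{thm:EH}, with vertex set $\{1,\dots,N\}$. Its vertices will be called \emph{labels}. Put
$$
   C=N/\delta \qquad\hbox{and}\qquad K=K(x,g)=|E(T)|\,(C+1)/\delta .
$$
Let $H$ be an $r$-graph with $r\ge3$ and $\chi_f(H)\ge K$. Choose nonnegative weights $w$ of total $1$ such that every independent set of $H$ has weight at most $1/K$. Order the vertices as $v_1<\dots<v_n$ so that their weights do not increase. The last vertex of an edge is its \emph{top}, the one before is its \emph{middle}, and the first $r-2$ vertices form its \emph{base}.

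Given a labeling $\varphi:V(H)\to V(T)$, we define a spanning subhypergraph $H_\varphi$. It contains an edge $e$ of $H$ if, for some edge $\{a,b,c\}$ of $T$ with $a<b<c$, all vertices of the base of $e$ have label $a$, the middle has label $b$, and the top has label $c$.

\begin{clm}
\label{clm:local}
For every $\varphi$ we have $\omega_{r-1}(H_\varphi)\le r$. If $r=3$, then $H_\varphi$ is $g$-locally $3$-partite.
\end{clm}

\begin{proof}
Let $r=3$. Any $g$ or fewer edges of $H_\varphi$ are mapped by $\varphi$ onto at most $g$ edges of $T$. These contain no cycle, and so they form a $3$-partite hypergraph. Its partition pulls back under $\varphi$. This proves the second statement.

For the first, let $r\ge3$ and let $Q$ be a set of $r+1$ vertices, any $r-1$ of which lie in an edge of $H_\varphi$. No label occurs $r-1$ times in an edge, so each label occurs at most $r-2$ times in $Q$. Any two distinct labels of $Q$ lie in a common edge of $T$. As $T$ has no cycle of length $2$ or $3$, all labels of $Q$ lie in a single edge $\{a,b,c\}$, where $a<b<c$. For $r=3$ this gives $|Q|\le3$, a contradiction.

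Let $r\ge4$, and suppose that two vertices of $Q$ have the same label. They lie in an edge of $H_\varphi$ together with a vertex of $Q$ that has another label. Since two edges of $T$ share at most one vertex, this edge is mapped onto $\{a,b,c\}$, and the repeated label is $a$. Thus $b$ and $c$ each occur at most once in $Q$, and $|Q|\le(r-2)+2$, a contradiction.
\end{proof}

We now look for a labeling under which every independent set of $H_\varphi$ has small weight. In the manner of Kleitman and Winston \cite{KW}, we scan a set in order and record what its earlier vertices forbid.

Fix $\varphi$, an arbitrary set $I\subseteq V(H)$, and a vertex $v\in I$. For a label $c$, let $D_v(c)$ be the set of all $y\in V(H)$ that are the top of an edge $e$ of $H$ with the following two properties:
\begin{enumerate}
\item[(D1)] all vertices of $e\setminus\{y\}$ belong to $I$ and precede $v$;
\item[(D2)] for some edge $\{a,b,c\}$ of $T$ with $a<b<c$, all vertices of the base of $e$ have label $a$ and the middle of $e$ has label $b$.
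\end{enumerate}
The label of $y$ plays no role here, and $y$ need not belong to $I$. For a label $z$, define $D_v^z(c)\supseteq D_v(c)$ in the same way, except that $e\setminus\{y\}$ may also contain $v$, and $v$ is treated as having label $z$. Put
$$
   \kappa_v(z)=\sum_{c=1}^N w\bigl(D_v^z(c)\setminus D_v(c)\bigr)
   \qquad\hbox{and}\qquad
   A_v=\{z\mid v\notin D_v(z),\ \kappa_v(z)\le C\,w(v)\}.
$$
Let $A_v^\circ$ be the set of labels in $A_v$ that are not the least vertex of any edge of $T$ contained in $A_v$. This set is independent in $T$, so $|A_v^\circ|\le\eta N$. Note that $A_v$ and $A_v^\circ$ are determined by $v$, the vertices of $I$ before $v$, and the labels of those earlier vertices. We split $I$ into three parts:
$$
   I_1=\{v\in I\mid\varphi(v)\in A_v^\circ\},\qquad
   I_2=\{v\in I\mid\varphi(v)\in A_v\setminus A_v^\circ\},\qquad
   I_3=\{v\in I\mid\varphi(v)\notin A_v\}.
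$$

\begin{clm}
\label{clm:I1}
There is a labeling $\varphi$ such that $w(I_1)\le\delta$ for every $I\subseteq V(H)$.
\end{clm}

\begin{proof}
Choose the labels independently and uniformly at random. Fix $m$ and sets $S\subseteq J\subseteq\{v_1,\dots,v_m\}$ with $|S|\ge\delta m$, and let $J_1$ be defined from $J$ as $I_1$ is from $I$. Reveal the labels in order. For each $v\in S$, the set $A_v^\circ$ associated with $J$ is known before $\varphi(v)$ is revealed. Hence $\Pr(S\subseteq J_1)\le\eta^{\delta m}=12^{-m}$.

There are at most $4^m$ choices of $(S,J)$, and $\sum_{m\ge1}3^{-m}<1$. So for some $\varphi$, none of these events occurs. If $J=I\cap\{v_1,\dots,v_m\}$, then $J_1=I_1\cap\{v_1,\dots,v_m\}$. This set therefore has fewer than $\delta m$ elements for every $I$ and $m$, and Lemma \ref{lem:sparse} applies.
\end{proof}

\begin{clm}
\label{clm:I2}
For every $\varphi$ and $I$, we have $w(I_2)\le\delta$.
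\end{clm}

\begin{proof}
For an edge $\{a,b,c\}$ of $T$ with $a<b<c$, let
$$
   S=\{v\in I\mid \varphi(v)=a \hbox{ and } b,c\in A_v\}.
$$
These $|E(T)|$ sets cover $I_2$, so it suffices to prove that $w(S)\le(C+1)/K$.

For $v\in S$, put $B(v)=D_v^b(c)\setminus D_v(c)$. Since $b\in A_v$, we have $w(B(v))\le\kappa_v(b)\le C\,w(v)$. Let $e\subseteq S$ be an edge of $H$ with middle $v$ and top $y$. The base of $e$ lies in $I$ and has label $a$, so $y\in D_v^b(c)$. Since $c\in A_y$, we have $y\notin D_y(c)$. Moreover, $D_v(c)\subseteq D_y(c)$ because $v<y$. It follows that $y\in B(v)$.

Go through $S$ in increasing order, and select a vertex unless it belongs to $B(v)$ for a previously selected $v$. By the last paragraph, the set $S'$ of selected vertices is independent in $H$. Therefore
\[
   w(S)\le\sum_{v\in S'}\bigl(w(v)+w(B(v))\bigr)\le(C+1)\,w(S')\le\frac{C+1}K. \qedhere
\]
\end{proof}

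\begin{clm}
\label{clm:I3}
If $I$ is independent in $H_\varphi$, then $w(I_3)\le\delta$.
\end{clm}

\begin{proof}
No $v\in I$ belongs to $D_v(\varphi(v))$, as it would then be the top of an edge of $H_\varphi$ contained in $I$. So every $v\in I_3$ satisfies $\kappa_v(\varphi(v))>C\,w(v)$. If $v<v'$ are consecutive vertices of $I$, then $D_v^{\varphi(v)}(c)=D_{v'}(c)$. For each fixed $c$, the sets $D_v^{\varphi(v)}(c)\setminus D_v(c)$ with $v\in I$ are therefore pairwise disjoint. This gives
\[
   C\,w(I_3)\le\sum_{v\in I}\kappa_v(\varphi(v))\le N=C\delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
Take $\varphi$ as in Claim \ref{clm:I1}, and let $F=H_\varphi$. By Claims \ref{clm:I1}--\ref{clm:I3}, every independent set of $F$ has weight at most $3\delta=1/x$. Hence $\chi_f(F)\ge x$. The other properties of $F$ are given by Claim \ref{clm:local}.
\end{proof}

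\section{Complete hypergraphs}
\label{sect:complete}

The complete $r$-graph on $r+1$ vertices is $\chi$-avoidable. To see this we follow Steiner \cite{St} and split the edges into few classes according to a proper coloring. The classes are defined as in the stepping-up method of Erd\H{o}s and Hajnal (see \cite{EHR}).

\begin{thm}
\label{thm:complete}
For all $r\ge3$ and $k$, every $r$-graph of sufficiently large chromatic number has a subhypergraph $F$ with $\chi(F)\ge k$ and $\omega_r(F)\le r$.
\end{thm}

\begin{proof}
Let $H$ be an $r$-graph with $\chi(H)=n\ge2$, and color it properly with binary strings of length $\ell=\lceil\log_2n\rceil$. For a set $S$ of vertices, let $i(S)$ be the first position at which their strings are not all equal, or $\ell+1$ if there is none. For an edge $e$, let $j(e)\in\{1,\dots,r-1\}$ be the number of its vertices that have a $1$ in position $i(e)$. If $j(e)\in\{1,r-1\}$, then one vertex of $e$ differs from all the others in this position. We call that vertex \emph{exceptional} and write $e^-$ for the set of the others. Note that $i(e)<i(e^-)$.

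For positive integers $a<b$, let $\sigma(a,b)$ be the most significant binary place in which they differ. In that place $a$ has digit $0$ and $b$ has digit $1$, so $\sigma(a,b)\ne\sigma(b,c)$ whenever $a<b<c$. The \emph{type} of an edge $e$ consists of $j(e)$ and, if $e$ has an exceptional vertex, of $\sigma(i(e),i(e^-))$. There are at most $s=r+2\log_2(\ell+1)$ types.

Suppose that all $r$-subsets of an $(r+1)$-set $Q$ are edges of the same type. If each of the digits $0$ and $1$ occurs at least twice in position $i(Q)$, then deleting a vertex of either kind gives two edges with different values of $j$. So one vertex $u$ differs from the rest of $Q$ in this position, and it is exceptional in each $r$-subset of $Q$ that contains it. The edge $e=Q\setminus\{u\}$ has the same type as these edges, so it has an exceptional vertex $v$. Let $f$ be obtained from $Q$ by deleting a vertex other than $u$ and $v$. Then $f^-$ is a subset of $e$ containing $v$ and at least one other vertex. Hence
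$$
   i(f)<i(f^-)=i(e)<i(e^-),
$$
and $e$ and $f$ have different types, a contradiction.

Thus the edges of any one type form a subhypergraph $F$ with $\omega_r(F)\le r$. The product of proper colorings of these subhypergraphs is a proper coloring of $H$. So one of them has chromatic number at least $n^{1/s}$. Since $s=r+O(\log\log n)$, this tends to infinity with $n$.
\end{proof}

\end{document}
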